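# Regularity up to the boundary for the $H^{s,p}$-Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schikorra, Shieh and Spector proved interior Hölder regularity for $\operatorname{div}_s(|D^su|^{p-2}D^su)=0$. We prove global Calderón–Zygmund and Hölder estimates for the inhomogeneous Dirichlet problem in $C^1$ domains, for all $0<s<1$ and $1<p<\infty$. In the plane, solutions are $C^\gamma$ up to the boundary for every $\gamma<s$, and the threshold $s$ is optimal. In every dimension we find the exact boundary behaviour of the torsion function of a ball: it is asymptotic to a multiple of $\operatorname{dist}^s|\log\operatorname{dist}|^{2/p-1}$. Thus global $C^s$ regularity fails for $p<2$, and Hopf's lemma fails for $p>2$.

## 1. Introduction

Let $d\ge1$, $0<s<1$ and $1<p<\infty$. The fractional gradient $D^s$ has symbol $i\xi|\xi|^{s-1}$, and $\Lambda^\alpha=(-\Delta)^{\alpha/2}$. The space $H^{s,p}=\{u\in L^p(\mathbb R^d):D^su\in L^p\}$ is the Bessel potential space, and $H^{s,p}_0(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in it. Write $z^{\langle\gamma\rangle}=|z|^{\gamma-1}z$ and $A(z)=z^{\langle p-1\rangle}$. For $g\in H^{s,p}$ and $G\in L^{p'}(\mathbb R^d;\mathbb R^d)$ we study

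$$u-g\in H_0^{s,p}(\Omega),\qquad \int A(D^su)\cdot D^s\varphi=\int G\cdot D^s\varphi\quad\forall\varphi\in C_c^\infty(\Omega).\tag{1.1}$$

### Previous results

Schikorra, Shieh and Spector [15] proved that $u\in C^{s+\alpha}_{\rm loc}(\Omega)$ for some $\alpha>0$ when $G=0$ and $p>2-1/d$.

The best global result I know for general $p$ is due to Borthagaray, Del Pezzo and Rueda Niño [3]; see also [4]. In bounded Lipschitz domains, with $g=0$ and a sufficiently regular source, they obtain $u\in B^{s+\beta}_{p,\infty}$, where

$$\beta=\min\{\tfrac1p,\tfrac s{p-1}\}\quad(p\ge2),\qquad \beta=\min\{\tfrac12,s\}\quad(p<2).$$

By embedding, this gives at best $D^su\in L^q$ for $q<pd/(d-1)$, and the Hölder exponent $s-(d-1)/p$. In the plane it does not give boundedness when $sp\le1$.

Sharp boundary regularity is known for $p=2$ [12], and there is an extensive boundary theory for the $W^{s,p}$-Laplacian [5, 8]. There the torsion function of a ball is comparable to $\operatorname{dist}^s$. Those proofs use comparison principles, which are not available for (1.1).

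### New results

Call an open set $\Omega$ **$(\varepsilon,r_0)$-flat** if for each ball $B$ of radius $r\le r_0$ there are a unit vector $\nu$ and $c\in\mathbb R$ with

$$B\cap\{x\cdot\nu>c+\varepsilon r\}\subset B\cap\Omega\subset\{x\cdot\nu>c-\varepsilon r\}.$$

This is a Reifenberg condition. A bounded $C^1$ domain satisfies it for every $\varepsilon>0$, with $r_0$ depending on $\varepsilon$.

**Theorem 1.** Let $1<\tau<\infty$, and assume one of the following:

- (a) $\tau(d-2)<d$;
- (b) $s$ is sufficiently close to $1$, depending on $d,p,\tau$;
- (c) $p$ is sufficiently close to $2$, depending on $d,s,\tau$.

There are $\varepsilon_0,C>0$, depending only on $d,s,p,\tau$, such that if $\Omega$ is $(\varepsilon_0,r_0)$-flat and $u$ solves (1.1), then

$$\big\||D^su|^p\big\|_{L^\tau(\mathbb R^d)}\le C\big(\|\Theta\|_{L^\tau}+r_0^{d/\tau-d}\|\Theta\|_{L^1}\big),\qquad \Theta=|G|^{p'}+|D^sg|^p .$$

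**Corollary 2.** Let $\Omega$ be a bounded $C^1$ domain, $f\in L^{d/s}(\Omega)$, and $g\in H^{s,q}$ for all $q\in[p,\infty)$. Suppose $u-g\in H_0^{s,p}(\Omega)$ and $-\operatorname{div}_sA(D^su)=f$ in $\Omega$. Then $D^su\in L^q(\mathbb R^d)$ for all finite $q\ge p$ with $q(d-2)<pd$, and

$$u\in C^\gamma(\mathbb R^d)\qquad\text{for all }\ 0<\gamma<s-\frac{(d-2)_+}{p}.$$

In any dimension, for fixed small $\kappa>0$, we have $u\in C^{s-\kappa}(\mathbb R^d)$ if $s$ is close enough to $1$ or $p$ is close enough to $2$.

**Theorem 3.** Let $u\in H_0^{s,p}(B_1)$ solve $-\operatorname{div}_sA(D^su)=1$ in $B_1\subset\mathbb R^d$. Put

$$J=\frac{p\cos(\pi s/2)}{\pi}\left(\frac{(s+d/p')\int u}{2(p-1)|\mathbb S^{d-1}|}\right)^{1/2}>0.$$

As $\rho=\big|1-|x|\big|\to0$, we have $|D^su(x)|\sim(J\log\frac1\rho)^{2/p}$ on both sides of the sphere. Inside the ball,

$$u(x)\sim\frac{2\pi J^{2/p}}{p\,\Gamma(1+s)\cos(\pi s/2)}\;\rho^s\Big(\log\frac1\rho\Big)^{\frac2p-1}.$$

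So for $d\le2$ the supremum of the global Hölder exponents is exactly $s$, for all $s$ and $p$, and it is not attained when $p<2$. For $p=2$ the constant in Theorem 3 agrees with the Pohozaev identity of [13].

We also sharpen the interior theorem. The positive part of the next statement needs only the reduction of [15] and known local results. Integer Hölder exponents are understood in the Zygmund sense.

**Proposition 4.** Let $1<p<\infty$, and let $u\in H^{s,p}$ solve $\operatorname{div}_sA(D^su)=0$ in an open set $\Omega$. Then $u\in C^{s+\alpha}_{\rm loc}(\Omega)$ with $\alpha=\alpha(d,p)>0$. If $d=2$ and $p>2$, one can take $\alpha=1/(p-1)$. For $p>2$, no larger $\alpha$ is possible in any dimension.

I do not settle global boundedness when $sp\le d-2$ outside the regimes (b) and (c), nor the endpoint $C^s$ for $p>2$ in general smooth domains.

**Method and credit.** We use one-sided translations, following Savaré [14] and [3]. After blow-up they give half a derivative of $V=(D^su)^{\langle p/2\rangle}$ in $L^2$. A second-order commutator estimate gives a full tangential derivative. Half a derivative in one variable controls the BMO norm, so the normal direction costs only a logarithm. The passage from blow-up limits to Theorem 1 follows the scheme of Caffarelli and Peral [6]. The exponent $pd/(d-2)$ is familiar from local systems [9]. The dilation argument in Section 5 is modelled on [13].

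## 2. Preliminaries and a commutator estimate

Write $T_hf=f(\cdot-h)$, $\delta_h=T_h-1$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The mean over $B$ is $\operatorname{avg}_B$, and

$$[f]_p=\sup_{R\ge1}\big(\operatorname{avg}_{B_R}|f|^p\big)^{1/p}.$$

Let $W(z)=|z|^p/p$ and $\mathcal B(a,b)=W(b)-W(a)-A(a)\cdot(b-a)$. We use the standard equivalences

$$\mathcal B(a,b)\asymp|a^{\langle p/2\rangle}-b^{\langle p/2\rangle}|^2,\qquad |a^{\langle\gamma\rangle}-b^{\langle\gamma\rangle}|\asymp(|a|+|b|)^{\gamma-1}|a-b|\quad(\gamma>0).\tag{2.1}$$

Let $k(z)=cz|z|^{s-d-1}$ be the kernel with Fourier transform $-i\xi|\xi|^{-1-s}$. Then $\delta_hk$ is integrable with integral zero, and for $u\in H^{s,p}$,

$$\delta_hu(x)=\int\delta_hk(x-y)\cdot D^su(y)\,dy.\tag{2.2}$$

For compactly supported $f\in L^1$ and $\varphi\in C_c^\infty$ we also have

$$\int f\varphi=-\int(k*f)\cdot D^s\varphi.\tag{2.3}$$

The following one-dimensional fact will be used twice. Suppose $b$ is defined on an interval and $\int|b(t+h)-b(t)|^2dt\le Nh$ for all $h>0$, the integral being over those $t$ for which both terms are defined. Then for subintervals $I\subset I'$, with means $b_I$ and $b_{I'}$,

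$$\operatorname{avg}_I|b-b_I|^2\le N,\qquad |b_I-b_{I'}|\le CN^{1/2}\log(2|I'|/|I|).\tag{2.4}$$

The first bound follows by integrating over $0<h<|I|$. The second follows by successive doubling.

Now let $\eta\in C_c^\infty(\mathbb R^d)$ and $S_\eta=[D^s,\eta]\Lambda^{1-s}$. For vector fields $E,F$ define

$$\Psi_\eta(h;E,F)=\int_0^1\!\!\int F\cdot S_\eta(h\cdot T_{th}E)\,dx\,dt,$$

$$\Phi_\eta(h;E,F)=\int\eta F\cdot\delta_hE-\Psi_\eta(h;E,F).$$

**Lemma 5.** Let $\eta\in C_c^\infty(B_2)$, $|h|\le1$ and $[E]_p+[F]_{p'}<\infty$. Then $\Psi(h)=\Psi_\eta(h;E,F)$ is well defined, and

$$|\Psi(h)|\le C|h|[E]_p[F]_{p'},\tag{2.5}$$

$$\begin{aligned}|\Psi(h)+\Psi(-h)|\le{}& C|h|^2[E]_p[F]_{p'}\\&+C|h|\min\big\{[F]_{p'}\|\delta_hE\|_{L^p(B_5)},\ [E]_p\|\delta_hF\|_{L^{p'}(B_5)}\big\}.\end{aligned}\tag{2.6}$$

For fixed $\eta$, the constants are uniform for $s$ bounded away from $0$ and $p$ in compact subsets of $(1,\infty)$.

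*Proof.* Split the convolution kernels using a cutoff supported in $B_1$ and equal to $1$ near $0$:

$$D^s=D_0+D_\infty,\qquad\Lambda^{1-s}=P_0+P_\infty.$$

The symbols $a$ of $D_0$ and $b$ of $P_0$ are the original symbols convolved with a Schwartz function. Hence $|\partial^\beta a|\le C_\beta\langle\xi\rangle^{s-|\beta|}$ and $|\partial^\beta b|\le C_\beta\langle\xi\rangle^{1-s-|\beta|}$. The kernels $D_\infty,P_\infty$ and each of their derivatives are bounded by a multiple of

$$w(x)=\langle x\rangle^{-d-s}+(1-s)\langle x\rangle^{-d-1+s}.$$

Note that $w*w\le Cw$ and $\int w|f|\le C[f]_1$, uniformly as $s\to1$.

Put $S^0_\eta=[D_0,\eta]P_0$. Its kernel is supported in $B_3\times B_4$, and

$$S_\eta^0=(2\pi)^{-d}\int\hat\eta(\zeta)\,e^{i\zeta\cdot x}\,m_\zeta(-i\nabla)\,d\zeta,\qquad m_\zeta(\xi)=(a(\xi+\zeta)-a(\xi))b(\xi).$$

The mean value theorem gives $|\partial^\beta m_\zeta|\le C_\beta\langle\zeta\rangle^{2+|\beta|}\langle\xi\rangle^{-|\beta|}$. By Mikhlin's theorem, $\|S^0_\eta\|_{L^p\to L^p}\le C\|\eta\|_{C^N}$ for some $N=N(d)$.

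The remainder is

$$S_\eta-S_\eta^0=[D_0,\eta]P_\infty+D_\infty\eta\Lambda^{1-s}-\eta D_\infty\Lambda^{1-s}.$$

The three operators on the right have the kernels

$$\big([D_0,\eta]P_\infty(\cdot-y)\big)(x),\qquad \Lambda^{1-s}\big(\eta D_\infty(x-\cdot)\big)(y),\qquad\eta(x)(\Lambda^{1-s}D_\infty)(x-y).$$

Each of these, together with its $y$-gradient, is bounded by $Cw(x)w(y)$. This defines $\Psi$ and gives

$$|\Psi(h)|\le C|h|\Big(\|E\|_{L^p(B_5)}+\int w|E|\Big)\Big(\|F\|_{L^{p'}(B_5)}+\int w|F|\Big),\tag{2.7}$$

which implies (2.5).

With $\phi_t=h\cdot T_{(t-1)h}E$ we have

$$\Psi(h)+\Psi(-h)=\int_0^1\!\!\int F\cdot S_\eta\delta_h\phi_t\,dx\,dt.$$

In the remainder, move $\delta_h$ onto the kernel. This contributes at most $C|h|^2[E]_p[F]_{p'}$. Estimating the $S_\eta^0$ term directly gives the first entry of the minimum. For the second, use $S_\eta^0T_h=T_hS^0_{T_{-h}\eta}$ to write

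$$\int F\cdot S^0_\eta\delta_h\phi_t=\int\delta_{-h}F\cdot S_\eta^0\phi_t+\int T_{-h}F\cdot S^0_{\delta_{-h}\eta}\phi_t,$$

and note that $\|\delta_{-h}\eta\|_{C^N}\le C|h|$. ∎

The forms $\Psi$ and $\Phi$ are covariant under translations and dilations, so they are defined for all $\eta$ and $h$. They are continuous in $h$. For fixed $s$, (2.7) shows that they pass to the limit under convergence in $L^p_{\rm loc}\times L^{p'}_{\rm loc}$ with bounded $[\cdot]_1$ norms.

For smooth $u$ we have $\delta_hu=-\Lambda^{1-s}\int_0^1h\cdot T_{th}D^su\,dt$. By density,

$$\Phi_\eta(h;D^su,F)=\int F\cdot D^s(\eta\,\delta_hu)\qquad(u\in H^{s,p},\ F\in L^{p'}).\tag{2.8}$$

Finally, if $F=A(E)$, the definitions give

$$\int\eta\,\mathcal B(E,T_hE)=\int(\delta_{-h}\eta)W(E)-\Psi_\eta(h;E,F)-\Phi_\eta(h;E,F).\tag{2.9}$$

## 3. Half-space fields

Write $x=(x',x_d)$, and let $\nabla'$ be the gradient in $x'$. Call $E$ a **half-space field** if $[E]_p<\infty$ and

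$$\Phi_\eta(h;E,A(E))=0\qquad\text{for all }\eta\in C_c^\infty(\mathbb R^d)\text{ and all }h\text{ with }h_d\ge0.$$

This class is invariant under translations, dilations and multiplication by constants. Put

$$V=E^{\langle p/2\rangle},\qquad N(x,r)=\sup_{R\ge r}\operatorname{avg}_{B_R(x)}|V|^2.$$

**Lemma 6.** A half-space field satisfies, for all $x$, $r$ and $|h|\le r$,

$$\operatorname{avg}_{B_r(x)}|\delta_hV|^2\le C\frac{|h|}rN(x,r),\tag{3.1}$$

$$\operatorname{avg}_{B_r(x)}|\nabla'V|^2\le Cr^{-2}N(x,r).\tag{3.2}$$

*Proof.* Normalize so that $x=0$, $r=1$ and $[E]_p\le1$. Take $0\le\eta\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. For $h_d\ge0$, (3.1) follows from (2.9), (2.5) and (2.1). For $h_d<0$, apply this to $-h$ on the doubled ball.

Let $h_d=0$. By (2.1) and Hölder's inequality,

$$\|\delta_hA(E)\|_{L^{p'}(B_5)}\le C\|\delta_hV\|_{L^2(B_5)}\quad(p\ge2),$$

$$\|\delta_hE\|_{L^p(B_5)}\le C\|\delta_hV\|_{L^2(B_5)}\quad(p\le2).$$

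Add (2.9) for $h$ and $-h$. Using $|\delta_h\eta+\delta_{-h}\eta|\le C|h|^2$ and (2.6), we get

$$\|\delta_hV\|^2_{L^2(B_1)}\le C|h|^2+C|h|\,\|\delta_hV\|_{L^2(B_5)}.$$

Apply this to $E(5^n\cdot)$ with the shift $5^{-n}h$. The numbers

$$y_n=1+25^n|h|^{-2}\operatorname{avg}_{B_{5^n}}|\delta_hV|^2$$

then satisfy $y_n\le Cy_{n+1}^{1/2}$. They grow at most exponentially, so $y_0\le C^2\lim_n y_n^{2^{-n}}=C^2$. This proves (3.2). ∎

**Lemma 7.** Let $E$ be a half-space field with $[E]_p\le1$, and let $1<\sigma<\infty$. If $\sigma(d-2)<d$, or if $p=2$, then

$$\int_{B_1}|V|^{2\sigma}\le C(d,s,p,\sigma).$$

*Proof.* First suppose $\sigma(d-2)<d$. Choose $\sigma_1>\sigma$ with the same property, and set

$$H(x)=\int_{B_3}|x-y|^{2-d}|\nabla'V(y)|^2dy,$$

with $H=0$ if $d=1$. By (3.2) and Minkowski's inequality, $\|H\|_{L^{\sigma_1}(B_1)}\le C$.

Fix $x\in B_1$ and $r\le1$. For $|t|<r$, let $\bar V(t)$ and $b(t)^2$ be the means of $V$ and $|V|^2$ over the horizontal disc $B'_r(x')\times\{x_d+t\}$. By (3.1) on $B_{2r}(x)$ and the triangle inequality, $b$ satisfies the hypothesis of (2.4) with constant $CN(x,r)$. Also $\operatorname{avg}_{(-r,r)}b^2\le CN(x,r)$. Hence

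$$\operatorname{avg}_{(-\theta r,\theta r)}b^2\le C\log^2(2/\theta)\,N(x,r)\qquad(0<\theta\le1).$$

We have $|\bar V|\le b$. Poincaré's inequality on each disc bounds the integral of $|V-\bar V|^2$ over the union of the discs by

$$Cr^2\int_{B_{2r}(x)}|\nabla'V|^2\le Cr^dH(x).$$

Applying these bounds at all radii between $\theta r$ and $r$ gives

$$N(x,\theta r)\le C\log^2(2/\theta)\,N(x,r)+C\theta^{-d}H(x).$$

Given $\kappa>0$, fix $\theta$ with $C\log^2(2/\theta)\le\theta^{-\kappa}$ and iterate from $N(x,1)\le2^d$. We obtain

$$N(x,r)\le C_\kappa r^{-\kappa}(1+H(x))\qquad(x\in B_1,\ r\le1).$$

Let $V_n(x)=\operatorname{avg}_{B_{2^{-n}}(x)}V$. The last bound and (3.1) give

$$\|V_n\|_{L^{2\sigma_1}(B_1)}\le C_\kappa2^{n\kappa/2},\qquad\|V_n-V\|_{L^2(B_1)}\le C2^{-n/2}.$$

For small $\kappa$, interpolation shows that $\|V_{n+1}-V_n\|_{L^{2\sigma}(B_1)}$ decays geometrically. This proves the first case.

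Now let $p=2$, so that $V=E=A(E)$. It suffices to prove $\nabla'E=0$, since then $H=0$ and the argument above works for every $\sigma$.

Fix $i<d$. Let $\mathcal L$ be the class of fields with $[E]_2<\infty$ and $\Phi_\eta(h;E,E)=0$ for all $\eta$ and all $h\in\mathbb Re_i$. The bound for $\partial_iE$ in (3.2) used only membership in $\mathcal L$. For $a,h\in\mathbb Re_i$, the definition of $\Phi$ gives

$$\Phi_\eta(h;T_aE,F)=\Phi_\eta(h+a;E,F)-\Phi_\eta(a;E,F).$$

By translation covariance, every $E\in\mathcal L$ therefore satisfies $\Phi_\eta(h;T_aE,T_bE)=0$ for $a,b,h\in\mathbb Re_i$. So its difference quotients in the direction $e_i$ lie in $\mathcal L$. By (3.2), so does their limit $\partial_iE$.

By induction, $\operatorname{avg}_{B_r}|\partial_i^nE|^2\le C_nr^{-2n}$ for $r\ge1$. Thus $\partial_i^nE=0$ when $2n>d$, and $E$ is a polynomial in $x'$ with coefficients depending on $x_d$. Positive degree would force $\int_{B_r}|E|^2\ge cr^{d+1}$ for large $r$, contradicting $[E]_2\le1$. ∎

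## 4. Proofs of Theorem 1 and Corollary 2

Fix $\sigma>\tau$, with $\sigma(d-2)<d$ in case (a). In the next lemma, $C_0$ and $\varepsilon$ are independent of $s$ in case (b), and independent of $p$ in case (c).

**Lemma 8.** There is $C_0$ such that for every $K>1$ there is $\varepsilon>0$ with the following property. Suppose that, for some $c\in\mathbb R$,

$$B_{1/\varepsilon}\cap\{x_d>c+\varepsilon\}\subset B_{1/\varepsilon}\cap\Omega\subset\{x_d>c-\varepsilon\}.$$

Let $u$ solve (1.1) with $g=0$, $[D^su]_p\le1$ and $[G]_{p'}^{p'}\le\varepsilon$. In case (b) assume $1-s\le\varepsilon$, and in case (c) assume $|p-2|\le\varepsilon$. Then

$$\int_{B_1}(|D^su|^p-K)_+\le C_0K^{1-\sigma}.$$

*Proof.* Take any sequence of such problems with $\varepsilon_n\to0$. Put $E_n=D^{s_n}u_n$, $F_n=E_n^{\langle p_n-1\rangle}$ and $V_n=E_n^{\langle p_n/2\rangle}$. We show that a subsequence of $V_n$ converges in $L^2_{\rm loc}$ to some $V$ with $\int_{B_1}|V|^{2\sigma}\le C_0/2$, where $C_0$ does not depend on the sequence. Since $(t-K)_+\le K^{1-\sigma}t^\sigma$, the lemma then follows by contradiction.

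*Compactness.* Fix $\eta\in C_c^\infty$ and $h$ with $h_d>0$. For large $n$, the function $\eta T_hu_n$ has compact support in $\Omega_n$. Also $\eta u_n\in H^{s_n,p_n}_0(\Omega_n)$. So $\eta\delta_hu_n$ is an admissible test function, and (2.8) and (2.5) give

$$\Phi_\eta(h;E_n,F_n)=\Phi_\eta(h;E_n,G_n)\to0.\tag{4.1}$$

By (2.9), for every $R$,

$$\limsup_n\|\delta_hV_n\|^2_{L^2(B_R)}\le C_R|h|\qquad(h_d>0,\ |h|\le1).\tag{4.2}$$

Let $\chi_\rho$ be a mollifier supported in $B_\rho\cap\{h_d>0\}$. The norms in (4.2) are uniformly bounded, so the reverse Fatou lemma gives

$$\limsup_n\|V_n-V_n*\chi_\rho\|^2_{L^2(B_R)}\le C_R\rho.$$

For each $\rho$ the sequence $V_n*\chi_\rho$ is precompact in $L^2(B_R)$. Hence $V_n\to V$ in $L^2_{\rm loc}$ along a subsequence, with $[V]_2\le1$. Put $E=V^{\langle2/p\rangle}$, where $p=\lim p_n$.

*Case (a).* Here $E_n\to E$ in $L^p_{\rm loc}$ and $F_n\to A(E)$ in $L^{p'}_{\rm loc}$. By (4.1) and continuity in $h$, $E$ is a half-space field. Lemma 7 applies.

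*Case (c).* By (4.2) and fractional Sobolev embedding, $V\in L^q_{\rm loc}$ for some $q>2$. Therefore (2.1) and dominated convergence give

$$\|E_n-V\|_{L^{p_n}(B_R)}+\|F_n-V\|_{L^{p_n'}(B_R)}\to0\qquad\text{for every }R.$$

Estimate (2.7) is uniform for $p$ near $2$. So (4.1) shows that $V$ is a half-space field for $p=2$, and Lemma 7 applies.

*Case (b).* The field $E$ is curl free, so $E=\nabla v$ with $v\in W^{1,p}_{\rm loc}$. We may assume $c_n\to c\in[-\infty,\infty]$. For $\varphi\in C_c^\infty(\{x_d>c\})$, $\psi\in C_c^\infty(\{x_d<c\})$ and large $n$,

$$\int(F_n-G_n)\cdot D^{s_n}\varphi=0,\qquad\int E_n\,\Lambda^{1-s_n}\partial_i\psi=-\int u_n\nabla\partial_i\psi=0.$$

We have $D^{s_n}\varphi\to\nabla\varphi$ and $\Lambda^{1-s_n}\partial_i\psi\to\partial_i\psi$ uniformly, with the common bound $C\langle x\rangle^{-d-1/2}$. Thus $v$ is $p$-harmonic in $\{x_d>c\}$ and affine in $\{x_d<c\}$.

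If $c\le-2$, the interior gradient estimate for $p$-harmonic functions [7] gives $\|E\|_{L^\infty(B_1)}\le C(d,p)$. If $c>-2$, then $[E]_p\le1$ bounds the slope of the affine part. The same conclusion then follows from the interior estimate and the gradient estimate at a flat boundary with affine data [11]. ∎

**Proof of Theorem 1.** Put $E=D^s(u-g)$ and $U=|E|^p$. Testing with $u-g$ gives $\|U\|_1\le C\|\Theta\|_1$, and we may assume $U\not\equiv0$. We choose $K$ below. Let $\varepsilon$ be given by Lemma 8, and put $\varepsilon_0=\varepsilon^2$.

The function $u-g$ solves (1.1) with zero exterior data and right-hand side

$$\tilde G=G+A(E)-A(E+D^sg),\qquad|\tilde G|^{p'}\le\tfrac\varepsilon2U+C_\varepsilon\Theta.$$

Set $\varepsilon'=\varepsilon/(2C_\varepsilon)$, and let $M$ be the uncentered maximal operator. For

$$\lambda\ge\lambda_0:=C_d(\varepsilon r_0)^{-d}\|U\|_1,$$

decompose $\{MU>\lambda\}$ into Whitney cubes $Q$, and let $r=6\operatorname{diam}Q$. The weak $(1,1)$ inequality gives $r\le\varepsilon r_0$ if $C_d$ is large. For $x\in Q$, the ball $B_r(x)$ contains $Q$ and meets $\{MU\le\lambda\}$. So $\operatorname{avg}_{B_R(x)}U\le\lambda$ for all $R\ge r$. In particular $\int_QU\le C\lambda|Q|$.

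Suppose some $x\in Q$ has $M\Theta(x)\le\varepsilon'\lambda$. After a rotation, Lemma 8 applies to $\lambda^{-1/p}r^{-s}(u-g)(x+r\,\cdot)$ and gives

$$\int_Q(U-K\lambda)_+\le CC_0K^{1-\sigma}\lambda|Q|.$$

Put $\phi(\lambda)=\int(U-\lambda)_+$. Sum over all cubes and use $\lambda|\{MU>\lambda\}|\le C\phi(\lambda/2)$. This gives

$$\phi(K\lambda)\le C_1K^{1-\sigma}\phi(\lambda/2)+C\lambda|\{M\Theta>\varepsilon'\lambda\}|\qquad(\lambda\ge\lambda_0),$$

where $C_1$ depends only on $d$ and $C_0$.

Fix $K$ with $2^\tau C_1K^{\tau-\sigma}\le1$. This also fixes the closeness required in (b) and (c). Multiply by $\lambda^{\tau-2}$, integrate over $(\lambda_0,L)$, absorb the first term on the right, and let $L\to\infty$. Since $\phi\le\|U\|_1$, we get

$$\int_{K\lambda_0}^\infty\lambda^{\tau-2}\phi(\lambda)\,d\lambda\le C\lambda_0^{\tau-1}\|U\|_1+C\|\Theta\|_\tau^\tau.$$

The left side is at least $c\int_{\{U>4K\lambda_0\}}U^\tau$. The rest of $\int U^\tau$ is at most $C\lambda_0^{\tau-1}\|U\|_1$. The theorem follows. ∎

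**Proof of Corollary 2.** Extend $f$ to a compactly supported function in $L^{d/s}(\mathbb R^d)$ with integral zero. Then $G=-k*f$ lies in $L^q_{\rm loc}$ for all $q<\infty$ and is $O(|x|^{s-d-1})$ at infinity. So $G\in L^q$ for all $1\le q<\infty$.

By (2.3), Theorem 1 applies and gives $D^su\in L^q$ with $q=p\tau$. If $q>d/s$, then $\|\delta_hk\|_{L^{q'}}\le C|h|^{s-d/q}$, and (2.2) gives $u\in C^{s-d/q}(\mathbb R^d)$. Case (a) yields the stated range of $\gamma$. For the last assertion, take $\tau=d/\kappa$ in (b) or (c). ∎

## 5. Proof of Theorem 3

Constants in this section depend only on $d,s,p$. The solution is the unique minimizer of a strictly convex functional, so it is radial. Also $\mathcal E:=\int u=\int|D^su|^p>0$. Put $E=D^su$ and $F=A(E)$, and write

$$V=E^{\langle p/2\rangle}=v(t(x))\,\nu(x),\qquad t(x)=-\log|x|,\quad\nu(x)=-x/|x|.$$

Thus $E=V^{\langle2/p\rangle}$ and $F=V^{\langle2/p'\rangle}$. These fields satisfy two linear equations:

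$$\Lambda^{1+s}F=0\ \text{ in }B_1,\qquad\Lambda^{1-s}E=0\ \text{ in }\mathbb R^d\setminus\overline{B_1}.\tag{5.1}$$

The second holds because $\Lambda^{1-s}E=\nabla u$. For the first, note that the radial field $F$ is curl free. So for $\psi\in C_c^\infty(B_1)$,

$$0=\int\partial_i\psi=\int F\cdot\partial_iD^s\psi=\int F_i\operatorname{div}D^s\psi=-\int F_i\,\Lambda^{1+s}\psi.$$

We use the following classical facts [2]. Let $0<\alpha<2$ and $Z\in L^1(\langle x\rangle^{-d-\alpha}dx)$, with $\Lambda^\alpha Z=0$ distributionally in an open set. Then $Z$ is smooth there and satisfies Riesz's Poisson formula on compactly contained balls. Its $C^1$ norm on compact subsets is bounded by a multiple of the weighted $L^1$ norm.

### Step 1. A dilation identity

For $h>0$, the function $e^{-sh}u(e^h\cdot)$ lies in $H^{s,p}_0(B_1)$ and has fractional gradient $E(e^h\cdot)$. Testing with it gives

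$$\begin{aligned}\int\mathcal B\big(E(x),E(e^hx)\big)dx&=\mathcal E\Big(1-e^{-(d+s)h}-\frac{1-e^{-dh}}p\Big)\\&=(s+d/p')\,\mathcal E\,h+O(h^2).\end{aligned}\tag{5.2}$$

By (2.1), $v$ satisfies the hypothesis of (2.4) on $(-1,1)$. Let $m(\rho)=\operatorname{avg}_{(-\rho,\rho)}v$. Then for $0<\rho\le r\le1$,

$$\operatorname{avg}_{(-r,r)}|v-m(\rho)|^2\le C\log^2(2r/\rho),\qquad|m(\rho)|\le C\log(2/\rho).\tag{5.3}$$

### Step 2. Pointwise estimates

For small $\rho$, write $m=m(\rho)$ and $\mu=1+|m|$. For $\gamma\in\{2/p,2/p'\}\subset(0,2)$ define

$$Z^\gamma_\rho(y)=\mu^{1-\gamma}\big(V^{\langle\gamma\rangle}(-e_d+\rho y)-m^{\langle\gamma\rangle}e_d\big).$$

We claim that

$$\operatorname{avg}_{B_R}|Z^\gamma_\rho|\le C\log^2(2R)\qquad(R\ge1).\tag{5.4}$$

Suppose $\rho R\le1/4$. By (2.1), $|a^{\langle\gamma\rangle}-m^{\langle\gamma\rangle}|\le C\mu^{\gamma-1}(1+|a-m|)^2$. Also $|\nu-e_d|\le C\rho R$ on $B_{\rho R}(-e_d)$. So on $B_R$,

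$$|Z_\rho^\gamma|\le C(1+|v-m|)^2+C\mu\rho R,$$

with $v$ evaluated at $t(-e_d+\rho y)$. Now use (5.3), which also gives $\mu\rho R\le C\log(2R)$. If instead $\rho R>1/4$, the global integrability of $E$ and $F$ bounds the average by $C\mu\le C\log(2R)$. This proves (5.4).

By (5.1) and (5.4), $Z_\rho^{2/p'}$ is uniformly bounded in $C^1$ on the segment $[\frac13,3]e_d$. The same holds for $Z_\rho^{2/p}$ on $[-3,-\frac13]e_d$. On these segments

$$v=\big(m^{\langle\gamma\rangle}+\mu^{\gamma-1}Z_\rho^\gamma\cdot e_d\big)^{\langle1/\gamma\rangle}.$$

For large $|m|$ this is a uniformly Lipschitz function of the bounded quantity $Z^\gamma_\rho\cdot e_d$. For bounded $m$ it is uniformly Hölder, with exponent $\min\{1,1/\gamma\}$. Put $b=\frac12\min\{p,p'\}\in(\frac12,1]$. Then there is $t_0>0$ such that, for $0<|t|\le t_0$ and $|t-t'|\le|t|/2$,

$$|v(t)-m(|t|)|\le C,\qquad|v(t)-v(t')|\le C\big(|t-t'|/|t|\big)^b.\tag{5.5}$$

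The field $F$ is smooth inside the ball and $E$ is smooth outside it. At infinity, $|E|+|x||\nabla E|=O(|x|^{-d-s})$. Together with (5.5), this gives, for $L\ge2$ and small $h$,

$$\frac1h\int_{\{|t(x)|>Lh\}}|V(e^hx)-V(x)|^2dx\le CL^{1-2b}+Ch^{2b-1}.\tag{5.6}$$

### Step 3. Blow-up limits

Let $\rho_n\to0$. By (5.3) and (5.5), along a subsequence $m(\rho_n)\to m_\infty\in[-\infty,\infty]$ and

$$v(\rho_nt)-m(\rho_n)\to z(t)\quad\text{locally uniformly on }\mathbb R\setminus\{0\}.$$

These functions are bounded by $C(1+|\log|t||)$ where $\rho_n|t|\le t_0$. Consequently $Z^\gamma_{\rho_n}\to z_\gamma(y_d)e_d$ in $L^q_{\rm loc}$ for every $q<\infty$, where

$$z_\gamma=\begin{cases}\gamma z,&|m_\infty|=\infty,\\(1+|m_\infty|)^{1-\gamma}\big((m_\infty+z)^{\langle\gamma\rangle}-m_\infty^{\langle\gamma\rangle}\big),&|m_\infty|<\infty.\end{cases}$$

The tails are controlled by (5.4). So (5.1) yields the one-dimensional equations

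$$\Lambda^{1+s}z_{2/p'}=0\ \text{ on }(0,\infty),\qquad\Lambda^{1-s}z_{2/p}=0\ \text{ on }(-\infty,0).\tag{5.7}$$

Divide (5.2) by $h=\rho_n$ and pass to the limit, using (5.6) and dominated convergence. Since $\mathcal E>0$, **the limit $z$ is not constant**. Moreover, as $|m|\to\infty$,

$$\mathcal B\big((m+a)^{\langle2/p\rangle},(m+a')^{\langle2/p\rangle}\big)\to\frac{2(p-1)}{p^2}(a-a')^2.$$

So if $|m_\infty|=\infty$, then

$$|\mathbb S^{d-1}|\,\frac{2(p-1)}{p^2}\int_{\mathbb R}|z(t-1)-z(t)|^2dt=(s+d/p')\,\mathcal E.\tag{5.8}$$

### Step 4. Classification when $|m_\infty|=\infty$

Both equations in (5.7) now hold for $z$ itself. The Poisson kernel of $\Lambda^\alpha$ on an interval $(a,a')$ is

$$\frac{\sin(\pi\alpha/2)}{\pi|t-y|}\left(\frac{(t-a)(a'-t)}{(y-a)(y-a')}\right)^{\alpha/2}.$$

Let the interval increase to a half-line. The logarithmic bound on $z$ justifies passing to the limit in the Poisson formula. For $z_\pm(r)=z(\pm e^r)$ the result is

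$$z_+(r)=\int P(\zeta)z_-(r+\zeta)\,d\zeta,\qquad z_-(r)=\int P(\zeta)z_+(r-\zeta)\,d\zeta,$$

where

$$P(\zeta)=\frac{\cos(\pi s/2)}{2\pi}\,\frac{e^{-s\zeta/2}}{\cosh(\zeta/2)}.$$

The formula $\int\frac{e^{\beta\zeta}}{2\cosh(\zeta/2)}d\zeta=\frac\pi{\cos\pi\beta}$, valid for $|\beta|<\frac12$, shows that $P$ is a probability density with mean $-\pi\tan(\pi s/2)$.

We have $(1-|\hat P|^2)\hat z_+=0$, and $|\hat P|<1$ away from $0$. So $z_+$ is a polynomial, and its growth bound makes it affine. It follows that $z=\text{const}+j\ell$ for some $j\in\mathbb R$, where

$$\ell(t)=-\log|t|+\frac\pi2\tan\frac{\pi s}2\,\operatorname{sgn}t.$$

For $\xi\ne0$,

$$\hat\ell(\xi)=\frac\pi{\cos(\pi s/2)}\,\frac{e^{-i\frac{\pi s}2\operatorname{sgn}\xi}}{|\xi|}.\tag{5.9}$$

Plancherel's theorem gives $\int|\ell(t-1)-\ell(t)|^2dt=\pi^2/\cos^2(\pi s/2)$. Then (5.8) says exactly that $j=\pm J$.

### Step 5. Growth of $m$

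*First, $m(\rho)$ is unbounded as $\rho\to0$.* Otherwise $v$ is bounded near $0$. Choose $t_n\to0$ with $v(t_n)\to\limsup_{t\to0}v(t)$, and blow up with $\rho_n=|t_n|$. Then $z$, and hence each $z_\gamma$, attains its global maximum at $1$ or at $-1$. Evaluating (5.7) at that point forces $z$ to be constant, contrary to Step 3.

*Next, $|m(\rho)|\to\infty$.* Put $a_n=v(e^{-n})$. By (5.3) and (5.5), both $v(t)-a_n$ and $m(|t|)-a_n$ are uniformly bounded for $e^{-n-1}\le|t|\le e^{-n}$. By Steps 3 and 4, there is $L$ with the following property: if $n\ge L$ and $|a_n|\ge L$, then $a_{n+1}-a_n$ and $a_n-a_{n-1}$ have the same sign, and each has modulus at least $J/2$.

Since $(a_n)$ is unbounded, some $n\ge L$ has $|a_n|>\max\{L,|a_{n-1}|\}$. For this $n$, the difference $a_n-a_{n-1}$ has the sign of $a_n$. By induction, $(a_n)$ is eventually monotone and tends to $+\infty$ or to $-\infty$.

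*The limit is $+\infty$.* Suppose instead that $v(t)\to-\infty$ as $t\to0$. We have $v\to0$ as $t\to\pm\infty$, because $F(0)=0$ and $E$ decays. Also $v(t)>0$ for very negative $t$, because $E(x)\sim c\,\mathcal E|x|^{-d-s}\nu(x)$ at infinity with $c>0$. So $v$ has a positive maximum at some $t_*\ne0$.

Put $x_*=-e^{-t_*}e_d$. Let $(Y,\alpha)=(F_d,1+s)$ if $t_*>0$, and $(Y,\alpha)=(E_d,1-s)$ otherwise. The function $Y$ is odd in $x_d$, and $Y\le Y(x_*)$ on $\{x_d<0\}$. Put

$$K(y)=|x_*-y|^{-d-\alpha},\qquad\bar K(y)=K(y',-y_d).$$

Since $K\ge\bar K$ on $\{y_d<0\}$,

$$\Lambda^\alpha Y(x_*)=c\int_{\{y_d<0\}}\Big[(Y(x_*)-Y)(K-\bar K)+2Y(x_*)\bar K\Big]dy>0.$$

This contradicts (5.1).

Thus $(a_n)$ eventually increases to $+\infty$. Every blow-up therefore has $m_\infty=+\infty$ and $j=J$. Hence $a_{n+1}-a_n\to J$, and

$$m(\rho)\sim v(\pm\rho)\sim J\log(1/\rho).\tag{5.10}$$

This is the assertion about $D^su$.

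### Step 6. Recovering $u$

We now know that $E\in L^q$ for all finite $q\ge p$. So $u$ is continuous, and $u(-e_d)=0$. Use (2.2), subtracting a constant vector from $E$. By (5.4) and Steps 3–5,

$$\frac{u(-(1-\rho)e_d)}{\rho^s\mu^{2/p-1}}=\int\big(k(e_d-y)-k(-y)\big)\cdot Z_\rho^{2/p}(y)\,dy\ \longrightarrow\ \frac{2J}p\,(\varkappa*\ell)(0).$$

Here $\varkappa$ is obtained by integrating out $y'$. By the Fourier transform it equals $k^{(1)}(\cdot+1)-k^{(1)}$, where $k^{(1)}$ is the kernel $k$ in dimension one. We claim that

$$(\varkappa*\ell)(t)=\frac\pi{\Gamma(1+s)\cos(\pi s/2)}\big((t+1)_+^s-t_+^s\big).$$

After applying any difference $\delta_a$, both sides lie in $L^2$. Their Fourier transforms then agree, by (5.9) and $\widehat{t_+^s}=\Gamma(1+s)(i\xi)^{-1-s}$ for $\xi\neq0$. So the two sides differ by a constant. Both are $O(|t|^{s-1})$ at infinity; on the left this follows from $\int\varkappa=0$ and $\varkappa(t)=O(|t|^{s-2})$. Hence the constant is zero.

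Setting $t=0$ and using (5.10) completes the proof. ∎

## 6. Proof of Proposition 4

The field $E=D^su$ is curl free, so $E=\nabla v$ with $v\in W^{1,p}_{\rm loc}$. We use the reduction of [15]. Let $\Omega'\Subset\Omega$, and let $\chi\in C_c^\infty(\Omega)$ equal $1$ near $\overline{\Omega'}$. For $\psi\in C_c^\infty(\Omega')$, test the equation with $\chi\Lambda^{1-s}\psi$:

$$\int A(\nabla v)\cdot\nabla\psi=\int A(E)\cdot D^s\big((1-\chi)\Lambda^{1-s}\psi\big).$$

The supports of $1-\chi$ and $\psi$ are separated, so $\|(1-\chi)\Lambda^{1-s}\psi\|_{W^{1,p}}\le C\|\psi\|_{L^1}$. Hence $\Delta_pv\in L^\infty_{\rm loc}(\Omega)$.

For every $p>1$, such a function has $\nabla v\in C^\alpha_{\rm loc}$ with $\alpha=\alpha(d,p)$ [7]. For $d=2$ and $p>2$, one can take $\alpha=1/(p-1)$ [1]. The same exponent is available wherever the $C^{p'}$ conjecture holds; see, for example, [10].

Now $\nabla u=\Lambda^{1-s}E$ and $E=D^su$. These operators are pseudolocal, of orders $1-s$ and $s$ on the Hölder–Zygmund scale. So $E\in C^\alpha_{\rm loc}(\Omega)$ if and only if $u\in C^{s+\alpha}_{\rm loc}(\Omega)$. This proves the positive statements.

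For sharpness, let $p>2$. Choose a radial $f\in C_c^\infty(\{|x|>1\})$ whose moments vanish up to a large order $N$, and with $\int f(y)|y|^{s-d-1}dy\ne0$. This is possible by linear independence.

The field $F=-k*f$ is smooth, radial and $O(|x|^{-N})$. Away from $0$, $\operatorname{div}k$ is a nonzero multiple of $|y|^{s-d-1}$. So $\operatorname{div}F(0)\ne0$, and $F(x)=ax+O(|x|^2)$ with $a\ne0$.

Put $E=F^{\langle1/(p-1)\rangle}$ and $u=\sum_ik_i*E_i$. For large $N$ we have $E=O(|x|^{-d-2})$, and $\int E=0$ by symmetry. Thus $u$ is bounded and $O(|x|^{s-d-1})$. Since $E$ is curl free, $D^su=E$, and so $u\in H^{s,p}$.

By (2.3), $u$ solves the homogeneous equation in $B_1$. But $|D^su(x)|\sim|ax|^{1/(p-1)}$ as $x\to0$. Hence $u\notin C^{s+\alpha}_{\rm loc}(B_1)$ for any $\alpha>1/(p-1)$. ∎
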